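\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\Fth}{\mathbb{F}_\theta^+}
\newcommand{\mt}{\varnothing}

\begin{document}
\title[C*-algebras of products of odometers]{An elementary approach to boundary quotient C*-algebras of products of odometers}
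\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of H.~Li and D.~Yang on the boundary quotient C*-algebra of the standard product of $k$ odometers, for all $1\le k\le\infty$ and all alphabet sizes $n_i\ge1$. The main step shows that, if the numbers $\ln n_i$ are rationally independent, then compression by one explicit family of words makes every element of the algebra converge to a scalar. This gives simplicity and pure infiniteness for the boundary quotient, for the associated $k$-graph C*-algebra, and for every C*-algebra between them. Concatenating the same words gives an aperiodic path.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{BRRW14}, Brownlowe, Ramagge, Robertson and Whittaker introduced a boundary quotient $\Q(P)$ of the semigroup C*-algebra $\ca(P)$ of X.~Li \cite{Li12}. One of their examples is a Zappa-Sz\'ep product $\Fth\bowtie\bZ$ built from two odometers over alphabets of coprime sizes. H.~Li and Yang \cite{LY19} allowed any number of odometers and arbitrary alphabets. They described the boundary quotient in terms of a topological $k$-graph $\Lambda_\bn$ and the C*-algebra $\O_\theta$ of the single-vertex $k$-graph $\Fth$.

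The proof in \cite{LY19} passes from the boundary quotient to a product system, and from there to a groupoid. It uses the gauge-invariant uniqueness theorem for product systems, amenability and simplicity theorems for groupoids, a contraction criterion for pure infiniteness, Tu's theorem on the UCT, and the periodicity theory of \cite{DY09}. The later treatment of self-similar $k$-graphs in \cite{LY21} also goes through product systems and groupoids. Another route to the Kirchberg property is to dilate to an $ax+b$-action on a group of $a$-adic numbers and apply general theorems on crossed products; see \cite{KOQ14}, and \cite{BOS18} for pairwise coprime $n_i$. The most direct argument we know is that of Cuntz \cite[Section 3]{Cun08} for his algebra $\Q_\bN$, which is the case where the $n_i$ are the primes.

The purpose of this paper is to prove the whole theorem of \cite{LY19} directly from the definitions.

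\begin{theorem*}[Theorems \ref{T:top}, \ref{T:nuclear} and \ref{T:main}]
Let $1\le k\le\infty$, and let $\Fth\bowtie\bZ$ be the standard product of $k$ odometers over alphabets of sizes $n_i\ge 1$. Then
\begin{itemize}
\item[(I)] $\Q(\Fth\bowtie\bZ)\cong\O_{X(\Lambda_\bn)}$;
\item[(II)] $\Q(\Fth\bowtie\bZ)$ is nuclear and satisfies the UCT;
\item[(III)] $\Q(\Fth\bowtie\bZ)$ is a unital UCT Kirchberg algebra $\Leftrightarrow$ $\{\ln n_i\}_{1\le i\le k}$ is rationally independent $\Leftrightarrow$ $\O_\theta$ is simple $\Leftrightarrow$ $\Fth$ is aperiodic.
\end{itemize}
\end{theorem*}

The boundary quotient is generated by a unitary $u$ and commuting isometries $s_p$ ($p\in\bN^k$). Our main observation is that, in the rationally independent case, the isometries
\[
w_r=s_r\,u\,s_r\qquad(r\in\bN^k)
\]
have the property that $w_r^*yw_r$ converges in norm to an explicit scalar for \emph{every} element $y$ (Proposition \ref{P:limit}). The reason is that a nonzero integer of size $O(N)$ cannot be a multiple of $N^2$ when $N$ is large. Since the $w_r$ are words of $\Fth$ for $r\neq0$, they settle all the sufficiency statements in (III) together. We need no groupoid, dilation, uniqueness theorem or simplicity criterion for $k$-graphs, and $k=\infty$ is not a separate case. Beyond basic C*-algebra theory, we quote only the four classical facts in Subsection \ref{SS:facts}.

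Several ingredients are borrowed. The strategy of compressing a positive element to an invertible one goes back to Cuntz \cite{Cun77}, and Fowler \cite{Fow99} adapted it to lexicographic product systems, which are closely related to $\Fth$. The representation on $\ell^2(\bZ)$ and the form of the fixed point algebra come from \cite{Cun08}, the work closest to ours. There one takes a second expectation onto the diagonal, identifies the spectrum of the diagonal, and chooses points and small projections depending on the given element. The limit formula for $w_r$ replaces these three steps. The link with $ax+b$-semigroups appears in \cite{BOS18} for coprime $n_i$, and at the level of C*-algebras in \cite{Li20}. Our proof of (I) follows the treatment of $\Q_\bN$ in \cite{Yam09, HLS11}, and our proof of (II) is the duality argument of \cite[Section 5]{KP00}.

Section \ref{S:pre} recalls the definitions. In Section \ref{S:gen} we rewrite $\Fth\bowtie\bZ$ as a semidirect product and obtain a presentation of its boundary quotient. Part (I) is deduced in Section \ref{S:top}, and parts (II) and (III) are proved in Section \ref{S:main}.

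\section{Preliminaries}\label{S:pre}

\subsection*{Notation and Conventions}
We fix $1\le k\le\infty$ and integers $n_i\ge1$ ($1\le i\le k$). Write $\bN=\{0,1,\dots\}$ and $[n]=\{0,\dots,n-1\}$. Here $\bN^k$ and $\bZ^k$ are direct sums, with standard basis $\{\epsilon_i\}$, and $\bT^k$ is the direct product. Limits over $\bN^k$ refer to the coordinatewise order, which is directed and has a cofinal sequence. For $p\in\bZ^k$ and $z\in\bT^k$, put $\bn^p=\prod_i n_i^{p_i}$ and $z^p=\prod_iz_i^{p_i}$.

By clearing denominators, $\{\ln n_i\}_{1\le i\le k}$ is rationally independent exactly when $p\mapsto\bn^p$ is injective on $\bN^k$. In that case every $n_i\ge2$, and $\bn^r\to\infty$ along $\bN^k$.

\subsection{Products of odometers}
The monoid $\Fth$ is generated by letters $x^i_a$ ($a\in[n_i]$, $1\le i\le k$), subject to
\begin{equation}\label{E:theta}
x^i_ax^j_b=x^j_{b'}x^i_{a'}\quad\text{whenever } i<j \text{ and } a+n_ib=b'+n_ja'.
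\end{equation}
It is a single-vertex $k$-graph with degree map $d(x^i_a)=\epsilon_i$. The odometer rules are
\[
1\cdot x^i_a=x^i_{(a+1)\bmod n_i},\qquad
1|_{x^i_a}=\begin{cases}0&\text{if }a<n_i-1,\\ 1&\text{if }a=n_i-1.\end{cases}
\]
They extend uniquely to an action $(g,\mu)\mapsto g\cdot\mu$ of $\bZ$ on the set $\Fth$ and a restriction map $(g,\mu)\mapsto g|_\mu\in\bZ$ such that $g\cdot\mt=\mt$ and $g|_\mt=g$ for the empty word $\mt$, and
\begin{equation}\label{E:ZS}
\begin{gathered}
g\cdot(\mu\nu)=(g\cdot\mu)(g|_\mu\cdot\nu),\qquad g|_{\mu\nu}=(g|_\mu)|_\nu,\\
(g+h)|_\mu=g|_{h\cdot\mu}+h|_\mu .
\end{gathered}
\end{equation}
The \emph{standard product of odometers} $\Fth\bowtie\bZ$ is the set $\Fth\times\bZ$ with multiplication $(\mu,g)(\nu,h)=(\mu(g\cdot\nu),\,g|_\nu+h)$.

The C*-algebra $\O_\theta$ is universal for isometries $t_\mu$ ($\mu\in\Fth$) with $t_\mu t_\nu=t_{\mu\nu}$ and $\sum_{d(\mu)=p}t_\mu t_\mu^*=1$ for all $p\in\bN^k$. By unique factorization, it is equivalent to impose the last relation only for $p=\epsilon_i$.

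If $d(\mu)\ge p+m$, the \emph{segment} $\mu(p,p+m)$ is the middle term in the factorization of $\mu$ with degrees $p$, $m$ and $d(\mu)-p-m$. An \emph{infinite path} $\tau$ is given by a sequence of words with cofinal degrees, each a left factor of the next. Its segments are read off from any long enough term, and $\tau$ is determined by the segments $\tau(0,m)$. The shifts are defined by $(\sigma^p\tau)(l,l+m)=\tau(p+l,p+l+m)$. As in \cite{KP00}, $\Fth$ is \emph{aperiodic} if there is an infinite path whose shifts $\sigma^p\tau$ ($p\in\bN^k$) are pairwise distinct.

\subsection{Boundary quotients}
Let $P$ be a left cancellative monoid, and write $\alpha^{-1}X=\{\beta\in P:\alpha\beta\in X\}$. The family $\J(P)$ of \emph{constructible right ideals} is the smallest one that contains $\mt$ and $P$ and is closed under $X\mapsto\alpha X$ and $X\mapsto\alpha^{-1}X$ for all $\alpha\in P$. It is closed under intersections \cite{Li12}. A finite set $F\subseteq\J(P)$ is a \emph{foundation set} if every nonempty member of $\J(P)$ meets some member of $F$. The \emph{boundary quotient} $\Q(P)$ is the universal C*-algebra generated by isometries $v_\alpha$ ($\alpha\in P$) and projections $e_X$ ($X\in\J(P)$) such that
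\begin{itemize}
\item[(L1)] $v_\alpha v_\beta=v_{\alpha\beta}$;
\item[(L2)] $v_\alpha e_Xv_\alpha^*=e_{\alpha X}$;
\item[(L3)] $e_\mt=0$ and $e_P=1$;
\item[(L4)] $e_Xe_{X'}=e_{X\cap X'}$;
\item[(Q5)] $\prod_{X\in F}(1-e_X)=0$ for each foundation set $F$.
\end{itemize}

\subsection{The product system $X(\Lambda_\bn)$}
The topological $k$-graph $\Lambda_\bn$ of \cite{LY19} is $\bT\times\bN^k$, where the path $(z,p)$ has degree $p$, range $z$ and source $z^{\bn^p}$. Its product system $X(\Lambda_\bn)$ has fibres $X_p=\rC(\bT)$ ($p\in\bN^k$), with
\[
(\xi\diamond\eta)(z)=\xi(z)\eta(z^{\bn^p}),\qquad
\langle\xi,\xi'\rangle(z)=\sum_{w^{\bn^p}=z}\overline{\xi(w)}\,\xi'(w)
\]
for $\xi,\xi'\in X_p$ and $\eta\in X_q$; here $\xi\diamond\eta\in X_{p+q}$. The coefficient algebra $X_0$ acts on both sides through $\diamond$, and its left action on $X_p$ is denoted by $\phi_p$. The module norm of $X_p$ is equivalent to the supremum norm.

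A \emph{representation} $\psi$ in a C*-algebra $B$ consists of linear maps $\psi_p:X_p\to B$, with $\psi_0$ a $*$-homomorphism, such that
\begin{equation}\label{E:rep}
\psi_p(\xi)\psi_q(\eta)=\psi_{p+q}(\xi\diamond\eta),\qquad
\psi_p(\xi)^*\psi_p(\xi')=\psi_0(\langle\xi,\xi'\rangle).
\end{equation}
It induces homomorphisms $\psi_p^{(1)}:\K(X_p)\to B$, which send the rank-one operator $\Theta_{\xi,\xi'}$ to $\psi_p(\xi)\psi_p(\xi')^*$. It is \emph{Cuntz-Pimsner covariant} if $\psi^{(1)}_p\circ\phi_p=\psi_0$ for all $p$. The C*-algebra $\O_{X(\Lambda_\bn)}$ is generated by a universal such representation $j$ (see \cite{Fow02}).

\subsection{Four classical facts}\label{SS:facts}
\begin{itemize}
\item[(F1)] A unital C*-algebra $A\ne\bC$ is simple and purely infinite if and only if for each nonzero $y\in A$ there are $a,b\in A$ with $ayb=1$ \cite[Proposition 4.1.1]{Ror02}.
\item[(F2)] There is a class $\N$ of separable nuclear C*-algebras, all satisfying the UCT, which contains the separable type I algebras and is closed under stable isomorphism, countable inductive limits and crossed products by $\bZ$ \cite{RS87}.
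\item[(F3)] A separable C*-algebra is stably isomorphic to each of its full corners \cite{Bro77}.
\item[(F4)] If a locally compact abelian group $G$ acts on $A$, then the crossed product $(A\rtimes G)\rtimes\widehat G$ by the dual action is isomorphic to $A\otimes\K(L^2(G))$ \cite{Tak75}.
\end{itemize}
A \emph{Kirchberg algebra} is a separable, nuclear, simple, purely infinite C*-algebra.

\section{Generators and relations of $\Q(\Fth\bowtie\bZ)$}\label{S:gen}

We first replace words by integers. Let $S=\bZ\rtimes\bN^k$ be the cancellative monoid with
\[
(a,p)(b,q)=(a+\bn^pb,\,p+q),\qquad d(a,p)=p .
\]

\begin{lem}\label{L:monoid}
The assignment $x^i_a\mapsto(a,\epsilon_i)$ identifies $\Fth$ with the submonoid $\{(a,p):p\in\bN^k,\ a\in[\bn^p]\}$ of $S$. Then $(\mu,g)\mapsto\mu\,(g,0)$ is an isomorphism from $\Fth\bowtie\bZ$ onto $S$.
\end{lem}

\begin{proof}
The elements $(a,\epsilon_i)$ satisfy \eqref{E:theta}, so the assignment defines a homomorphism. By \eqref{E:theta}, every word can be rewritten with nondecreasing superscripts. Such words of degree $p$ are mapped bijectively onto $[\bn^p]\times\{p\}$, by uniqueness of mixed radix expansions. This proves the first claim.

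By division with remainder, each element of $S$ is $\mu\,(g,0)$ for unique $\mu\in\Fth$ and $g\in\bZ$. So the equation $(g,0)\,\mu=(g\cdot\mu)(g|_\mu,0)$ defines two maps. By associativity in $S$, they are an action and a restriction satisfying \eqref{E:ZS}. For $g=1$ and $\mu=(a,\epsilon_i)$ they give the odometer rules, so they are the maps defining $\Fth\bowtie\bZ$. The same equation now says that the bijection $(\mu,g)\mapsto\mu\,(g,0)$ is multiplicative.
\end{proof}

From now on we make these identifications and write $\Q=\Q(S)$.

\begin{defn}
A \emph{Cuntz representation} of $S$ is a family of isometries $V_\alpha$ ($\alpha\in S$) in a unital C*-algebra such that $V_\alpha V_\beta=V_{\alpha\beta}$ and
\begin{equation}\label{E:cuntz}
\sum_{a\in[\bn^p]}V_{(a,p)}V_{(a,p)}^*=1\qquad(p\in\bN^k).
\end{equation}
\end{defn}

The projections in \eqref{E:cuntz} are then mutually orthogonal. Each $V_{(b,0)}$ is unitary, so $V_{(a,p)}V_{(a,p)}^*$ depends only on $p$ and on $a$ modulo $\bn^p$.

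\begin{thm}\label{T:pres}
The isometries $v_\alpha$ generate $\Q$ and form a universal Cuntz representation of $S$.
\end{thm}

\begin{proof}
For $p\in\bN^k$ and an $\bn^p$-periodic set $Y\subseteq\bZ$, let $I(Y,p)=Y\times(p+\bN^k)$. Then $\mt=I(\mt,0)$, $S=I(\bZ,0)$, and
\begin{align*}
(b,q)\,I(Y,p)&=I(b+\bn^qY,\ p+q),\\
(b,q)^{-1}I(Y,p)&=I\big(\{a:b+\bn^qa\in Y\},\ (p\vee q)-q\big).
\end{align*}
The last subset of $\bZ$ has the required period because $\bn^p$ divides $\bn^{p\vee q}$. Hence every constructible right ideal has the form $I(Y,p)$. In particular $(a,p)S=I(a+\bn^p\bZ,p)$.

Fix $p$. The ideals $(a,p)S$ with $a\in[\bn^p]$ are disjoint. They form a foundation set, because their union contains $(b,q)(0,p)$ for every $(b,q)\in S$. Since $v_\alpha v_\alpha^*=e_{\alpha S}$, relations (L3), (L4) and (Q5) give \eqref{E:cuntz} for $v$. If $X=I(Y,p)\in\J(S)$, each of these ideals is contained in $X$ or disjoint from it. Multiplying \eqref{E:cuntz} by $e_X$ therefore gives
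\[
e_X=\sum_{a\in Y\cap[\bn^p]}v_{(a,p)}v_{(a,p)}^*.
\]
So $v$ is a Cuntz representation that generates $\Q$.

Conversely, let $V$ be a Cuntz representation. For an $\bn^p$-periodic set $Y$, put
\[
E(Y)=\sum_{a\in Y\cap[\bn^p]}V_{(a,p)}V_{(a,p)}^*.
\]
Inserting \eqref{E:cuntz} for $q$ in the middle of each summand shows that $p$ may be replaced by $p+q$. So $E(Y)$ does not depend on $p$. Computing with a common $p$, we see that $E(\mt)=0$, $E(\bZ)=1$, $E(Y)E(Y')=E(Y\cap Y')$ and $1-E(Y)=E(\bZ\setminus Y)$. Also $V_{(b,q)}E(Y)V_{(b,q)}^*=E(b+\bn^qY)$. Thus $V$ and the projections $E_X:=E(Y)$, for $X=I(Y,p)\in\J(S)$, satisfy (L1)--(L4).

Let $\{I(Y_l,p_l)\}_l$ be a foundation set, and take $p\ge p_l$ for all $l$. For each $a\in\bZ$, the ideal $(a,p)S$ meets some $I(Y_l,p_l)$, which forces $a\in Y_l$. So the $Y_l$ cover $\bZ$, and $\prod_l(1-E(Y_l))=E(\mt)=0$. This is (Q5). Hence $v_\alpha\mapsto V_\alpha$ extends to a homomorphism on $\Q$.
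\end{proof}

Put $u=v_{(1,0)}$ and $s_p=v_{(0,p)}$. Then $u$ is unitary, $v_{(a,p)}=u^as_p$, $s_ps_q=s_{p+q}$ and $s_pu=u^{\bn^p}s_p$. We shall repeatedly use the rule
\begin{equation}\label{E:rule}
s_p^*u^ms_p=\begin{cases}u^{m/\bn^p}&\text{if }\bn^p\mid m,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
To check it, write $m=a+\bn^pb$ with $a\in[\bn^p]$. The left side is then $v_{(0,p)}^*v_{(a,p)}u^b$, and $v_{(0,p)}^*v_{(a,p)}=\delta_{a,0}1$ by \eqref{E:cuntz}.

\section{$\Q(\Fth\bowtie\bZ)$ as a topological $k$-graph C*-algebra}\label{S:top}

The normalized monomials form a copy of $S$ inside $X(\Lambda_\bn)$, and this gives part (I).

\begin{thm}\label{T:top}
$\Q(\Fth\bowtie\bZ)\cong\O_{X(\Lambda_\bn)}$.
\end{thm}

\begin{proof}
For $(a,p)\in S$, define $\xi_{(a,p)}\in X_p$ by $\xi_{(a,p)}(z)=\bn^{-p/2}z^a$. For fixed $p$ these functions span a dense subspace of $X_p$. We have
\begin{equation}\label{E:mono}
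\xi_\alpha\diamond\xi_\beta=\xi_{\alpha\beta},\qquad
\langle\xi_{(a,p)},\xi_{(b,p)}\rangle=
\begin{cases}\xi_{((b-a)/\bn^p,\,0)}&\text{if }\bn^p\mid b-a,\\ 0&\text{otherwise,}\end{cases}
\end{equation}
the second formula by summing over roots of unity. By \eqref{E:mono}, the operator $\sum_{a\in[\bn^p]}\Theta_{\xi_{(a,p)},\xi_{(a,p)}}$ fixes every $\xi_{(b,p)}$, so it is the identity of $X_p$. Composing with $\phi_p(f)$, we find that every representation $\psi$ satisfies
\begin{equation}\label{E:cov}
\psi_p^{(1)}(\phi_p(f))=\psi_0(f)\sum_{a\in[\bn^p]}\psi_p(\xi_{(a,p)})\psi_p(\xi_{(a,p)})^*\qquad(f\in X_0).
\end{equation}

The element $j_0(1)$ is the unit of $\O_{X(\Lambda_\bn)}$. By \eqref{E:mono}, and \eqref{E:cov} with $f=1$, the elements $j(\xi_\alpha)$ form a Cuntz representation of $S$. Theorem \ref{T:pres} gives a homomorphism $v_\alpha\mapsto j(\xi_\alpha)$.

In the other direction, use functional calculus to define bounded linear maps
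\[
\psi_p:X_p\to\Q,\qquad\psi_p(\xi)=\bn^{p/2}\,\xi(u)s_p .
\]
Then $\psi_0$ is a $*$-homomorphism and $\psi(\xi_\alpha)=v_\alpha$. The identities \eqref{E:rep} hold for monomials by \eqref{E:mono} and \eqref{E:rule}, and hence in general by continuity. By \eqref{E:cov} and \eqref{E:cuntz}, $\psi$ is Cuntz-Pimsner covariant. So there is a homomorphism $j(\xi_\alpha)\mapsto v_\alpha$. The two homomorphisms are mutually inverse on generators.
\end{proof}

\section{Nuclearity, simplicity and pure infiniteness}\label{S:main}

\subsection{The fixed point algebra and nuclearity}
Theorem \ref{T:pres} provides a strongly continuous action $\gamma$ of $\bT^k$ on $\Q$ and a unital representation $\pi$ of $\Q$ on $\ell^2(\bZ)$, given by
\[
\gamma_z(v_\alpha)=z^{d(\alpha)}v_\alpha,\qquad \pi(v_{(a,p)})\delta_m=\delta_{a+\bn^pm}.
\]
In particular $\Q\neq0$. Averaging $\gamma$ against Haar measure gives a faithful conditional expectation $\Phi$ onto the fixed point algebra $\F$.

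\begin{lem}\label{L:core}
\begin{itemize}
\item[(i)] The elements $v_\alpha v_\beta^*$ $(\alpha,\beta\in S)$ span a dense subspace of $\Q$.
\item[(ii)] $\F$ is the closure of an increasing union of subalgebras $\F_p\cong M_{\bn^p}(\ca(u))$ $(p\in\bN^k)$.
\item[(iii)] $\pi$ is injective on $\F$.
\item[(iv)] The homomorphism $\iota:\O_\theta\to\Q$, $t_\mu\mapsto v_\mu$, is injective.
\end{itemize}
\end{lem}

\begin{proof}
(i) By \eqref{E:cuntz}, $v_\alpha^*v_\beta=\sum_\mu(v_\alpha^*v_\mu)(v_\beta^*v_\mu)^*$, summed over the words $\mu$ of degree $d(\alpha)+d(\beta)$. By \eqref{E:rule}, each bracket is $0$ or one of the isometries $v_{\alpha'}$. So the span is a $*$-algebra, and it contains the generators.

(ii) Let $\F_p$ be the closed span of the $v_\alpha v_\beta^*$ with $d(\alpha)=d(\beta)=p$. Since $v_{(a+\bn^pb,\,p)}=v_{(a,p)}u^b$, the map
\[
(y_{ab})_{a,b\in[\bn^p]}\longmapsto\sum_{a,b}v_{(a,p)}\,y_{ab}\,v_{(b,p)}^*
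\]
is an isomorphism of $M_{\bn^p}(\ca(u))$ onto $\F_p$. Its inverse is given by $y_{ab}=v_{(a,p)}^*yv_{(b,p)}$. Inserting \eqref{E:cuntz} between $v_\alpha$ and $v_\beta^*$ gives $\F_p\subseteq\F_{p+q}$. Finally, $\Phi$ fixes $v_\alpha v_\beta^*$ if $d(\alpha)=d(\beta)$ and kills it otherwise. So the union is dense in $\F$ by (i).

(iii) The bilateral shift $\pi(u)$ has spectrum $\bT$, so $\pi$ is injective on $\ca(u)$. If $y\in\F_p$ and $\pi(y)=0$, then $\pi(y_{ab})=0$ for all $a,b$, and so $y=0$. Thus $\pi$ is isometric on every $\F_p$, and hence on $\F$.

(iv) The algebra $\O_\theta$ has its own gauge action and faithful expectation $\Phi_\theta$, with $\iota\Phi_\theta=\Phi\iota$. The arguments for (i) and (ii), applied to the $t_\mu t_\nu^*$, show that the range of $\Phi_\theta$ is the closure of an increasing union of unital copies of $M_{\bn^p}(\bC)$. The unital map $\iota$ is therefore isometric on this range. If $\iota(y)=0$, it follows that $\Phi_\theta(y^*y)=0$, so $y=0$.
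\end{proof}

We shall regard $\O_\theta$ as a subalgebra of $\Q$.

\begin{thm}\label{T:nuclear}
$\Q(\Fth\bowtie\bZ)$ is separable and nuclear, and it satisfies the UCT.
\end{thm}

\begin{proof}
Since $S$ is countable, $\Q$ is separable. By Lemma \ref{L:core}(ii) and (F2), $\F\in\N$.

Let $B=\Q\rtimes_\gamma\bT^k$. For $m\in\bZ^k$, let $\chi_m\in\rC(\bT^k,\Q)\subseteq B$ be the function $z\mapsto z^{-m}1$. The $\chi_m$ are mutually orthogonal projections, and the elements $y\chi_m$ ($y\in\Q$) span a dense subspace of $B$. The convolution formula gives
\[
\chi_0y\chi_0=\Phi(y)\chi_0,\qquad v_\alpha\chi_m=\chi_{m+d(\alpha)}v_\alpha .
\]
By the first identity, $\chi_0B\chi_0=\F\chi_0\cong\F$. By the second identity and \eqref{E:cuntz},
\[
\chi_{p-q}=s_q^*\chi_ps_q=\sum_{a\in[\bn^p]}s_q^*v_{(a,p)}\,\chi_0\,v_{(a,p)}^*s_q\qquad(p,q\in\bN^k).
\]
So this corner is full, and $B\in\N$ by (F3).

The crossed product $B\rtimes\bZ^k$ by the dual action is an iterated crossed product by $\bZ$, or, when $k=\infty$, an inductive limit of such. So it belongs to $\N$. By (F4) it is stably isomorphic to $\Q$. Hence $\Q\in\N$.
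\end{proof}

\subsection{Simplicity and pure infiniteness}
For $r\in\bN^k$ and $y\in\Q$, define
\[
w_r=s_rus_r=u^{\bn^r}s_{2r},\qquad \varphi(y)=\langle\pi(\Phi(y))\delta_0,\delta_0\rangle .
\]
Each $w_r$ is an isometry, and $\varphi$ is a state. The following formula is the main step of the paper.

\begin{prop}\label{P:limit}
If $\{\ln n_i\}_{1\le i\le k}$ is rationally independent, then
\[
\lim_r\|w_r^*yw_r-\varphi(y)1\|=0\quad\text{for all }y\in\Q.
\]
\end{prop}

\begin{proof}
The maps $y\mapsto w_r^*yw_r$ and $\varphi$ are linear and contractive. By Lemma \ref{L:core}(i), we may assume that $y=u^as_ps_q^*u^b$. Then $\Phi(y)=\delta_{p,q}\,y$. Let $r\ge q$, so that
\[
ys_r=u^as_p\,(s_q^*u^bs_q)\,s_{r-q}.
\]
If $\bn^q\nmid b$, then $yw_r=0$ by \eqref{E:rule}. Also $\pi(y)\delta_0=0$, so $\varphi(y)=0$ and we are done.

Suppose that $\bn^q\mid b$, and put $c=a+\bn^{p-q}b$. Then $\pi(y)\delta_0=\delta_c$ and $ys_r=u^cs_{r+p-q}$. Hence $yw_r=u^{c+\bn^{r+p-q}}s_{2r+p-q}$, and
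\[
w_r^*yw_r=s_q^*\big(s_{2r-q}^*\,u^{m_r}s_{2r-q}\big)s_p,\quad\text{where } m_r=c+\bn^r(\bn^{p-q}-1).
\]
If $p=q$ and $c=0$, this equals $1=\varphi(y)$. Otherwise $\varphi(y)=0$, and by independence at least one of $c$ and $\bn^{p-q}-1$ is nonzero. Since $\bn^r\to\infty$, for all large $r$ we have
\[
0<|m_r|<(\bn^r)^2/\bn^q=\bn^{2r-q}.
\]
Then $w_r^*yw_r=0$ by \eqref{E:rule}.
\end{proof}

\begin{thm}\label{T:simple}
Suppose that $\{\ln n_i\}_{1\le i\le k}$ is rationally independent. For each nonzero positive $y\in\Q$ there is a word $\mu\in\Fth$ such that $v_\mu^*yv_\mu$ is invertible. Consequently, every C*-algebra $A$ with $\O_\theta\subseteq A\subseteq\Q$ is simple and purely infinite.
\end{thm}

\begin{proof}
By faithfulness of $\Phi$ and Lemma \ref{L:core}(iii), the positive operator $\pi(\Phi(y))$ is nonzero. So it has a diagonal entry
\[
\lambda=\langle\pi(\Phi(y))\delta_a,\delta_a\rangle=\varphi(u^{-a}yu^a)>0
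\]
for some $a\in\bZ$. By Proposition \ref{P:limit}, $(u^aw_r)^*y(u^aw_r)\to\lambda1$, so this element is invertible for large $r$. Now $u^aw_r=v_\mu$ with $\mu=(a+\bn^r,2r)$. For large $r$ we have $0\le a+\bn^r<\bn^{2r}$, which means that $\mu\in\Fth$.

Given a nonzero $y\in A$, choose $\mu\in\Fth$ such that $h=v_\mu^*y^*yv_\mu$ is invertible. Then $v_\mu$ and $h^{-1}$ belong to $A$, and $(h^{-1}v_\mu^*y^*)\,y\,v_\mu=1$. Also $A\ne\bC$, because $n_1\ge2$ makes $s_{\epsilon_1}$ a non-unitary isometry. Now apply (F1).
\end{proof}

\subsection{Aperiodicity and the main theorem}
Under the identification of Lemma \ref{L:monoid}, segments are blocks of digits. For a word $\mu=(a,l)$ and $p+m\le l$, the multiplication in $S$ gives
\begin{equation}\label{E:seg}
\mu(p,p+m)=\big(\lfloor a/\bn^p\rfloor\bmod\bn^m,\ m\big).
\end{equation}

\begin{lem}\label{L:aper}
$\Fth$ is aperiodic if and only if $\{\ln n_i\}_{1\le i\le k}$ is rationally independent.
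\end{lem}

\begin{proof}
Suppose that $\bn^p=\bn^q$ with $p\neq q$. By \eqref{E:seg}, every infinite path $\tau$ satisfies $\tau(p,p+m)=\tau(q,q+m)$ for all $m$. That is, $\sigma^p\tau=\sigma^q\tau$.

Now assume independence. For $r\ne0$, let $\omega_r=(\bn^r,2r)\in\Fth$ be the word corresponding to $w_r$. By \eqref{E:seg},
\[
\omega_r(p,p+r)=(\bn^{r-p}\bmod\bn^r,\ r)\qquad(p\le r).
\]
These segments are pairwise distinct, since the $\bn^{r-p}$ are distinct integers between $1$ and $\bn^r$. Take a cofinal sequence of nonzero degrees $r(1),r(2),\dots$, and let $\tau=\omega_{r(1)}\omega_{r(2)}\cdots$. Given $p\ne q$, choose a term $r\ge p\vee q$ of this sequence. If the factor $\omega_r$ of $\tau$ starts at degree $l$, then
\[
(\sigma^p\tau)(l,l+r)=\omega_r(p,p+r)\ne\omega_r(q,q+r)=(\sigma^q\tau)(l,l+r).
\]
So the shifts of $\tau$ are pairwise distinct.
\end{proof}

\begin{thm}\label{T:main}
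The following are equivalent:
\begin{itemize}
\item[(i)] $\{\ln n_i\}_{1\le i\le k}$ is rationally independent;
\item[(ii)] $\Q(\Fth\bowtie\bZ)$ is a unital UCT Kirchberg algebra;
\item[(iii)] $\Q(\Fth\bowtie\bZ)$ is simple;
\item[(iv)] $\O_\theta$ is simple;
\item[(v)] $\Fth$ is aperiodic.
\end{itemize}
\end{thm}

\begin{proof}
Lemma \ref{L:aper} is (i)$\Leftrightarrow$(v). By Theorems \ref{T:nuclear} and \ref{T:simple}, (i) implies (ii) and (iv). Clearly (ii) implies (iii).

If (i) fails, choose $p\ne q$ with $\bn^p=\bn^q$. Then $\pi(s_p)=\pi(s_q)$. However $s_p\ne s_q$, since these are nonzero eigenvectors of $\gamma$ for different characters. So the unital representation $\pi$ kills the nonzero element $s_p-s_q$ of $\O_\theta$, and both (iii) and (iv) fail.
\end{proof}

\begin{rem}
Theorem \ref{T:simple} gives more than is needed for (III): in the independent case, the inclusion $\O_\theta\subseteq\Q(\Fth\bowtie\bZ)$ is C*-irreducible in the sense of R{\o}rdam \cite{Ror21}. For $k=1$ and $n_1=2$, this is the inclusion $\O_2\subseteq\Q_2$, whose C*-irreducibility is due to Bassi and Conti \cite{BC25}.
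\end{rem}

\begin{thebibliography}{BRRW14}

\bibitem[BOS18]{BOS18} S. Barlak, T. Omland and N. Stammeier, \emph{On the $K$-theory of C*-algebras arising from integral dynamics}, Ergodic Theory Dynam. Systems \textbf{38} (2018), 832--862.

\bibitem[BC25]{BC25} J. Bassi and R. Conti, \emph{On the inclusion $\O_2\subset\Q_2$}, preprint, 2025.

\bibitem[Bro77]{Bro77} L. G. Brown, \emph{Stable isomorphism of hereditary subalgebras of C*-algebras}, Pacific J. Math. \textbf{71} (1977), 335--348.

\bibitem[BRRW14]{BRRW14} N. Brownlowe, J. Ramagge, D. Robertson and M. F. Whittaker, \emph{Zappa-Sz\'ep products of semigroups and their C*-algebras}, J. Funct. Anal. \textbf{266} (2014), 3937--3967.

\bibitem[Cun77]{Cun77} J. Cuntz, \emph{Simple C*-algebras generated by isometries}, Comm. Math. Phys. \textbf{57} (1977), 173--185.

\bibitem[Cun08]{Cun08} J. Cuntz, \emph{C*-algebras associated with the $ax+b$-semigroup over $\bN$}, in: $K$-theory and noncommutative geometry, Eur. Math. Soc., Z\"urich, 2008, 201--215.

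\bibitem[DY09]{DY09} K. R. Davidson and D. Yang, \emph{Representations of higher rank graph algebras}, New York J. Math. \textbf{15} (2009), 169--198.

\bibitem[Fow99]{Fow99} N. J. Fowler, \emph{Discrete product systems of finite-dimensional Hilbert spaces, and generalized Cuntz algebras}, arXiv:math/9904116.

\bibitem[Fow02]{Fow02} N. J. Fowler, \emph{Discrete product systems of Hilbert bimodules}, Pacific J. Math. \textbf{204} (2002), 335--375.

\bibitem[HLS11]{HLS11} J. H. Hong, N. S. Larsen and W. Szyma\'nski, \emph{The Cuntz algebra $\Q_\bN$ and C*-algebras of product systems}, arXiv:1108.0790.

\bibitem[KOQ14]{KOQ14} S. Kaliszewski, T. Omland and J. Quigg, \emph{Cuntz-Li algebras from $a$-adic numbers}, Rev. Roumaine Math. Pures Appl. \textbf{59} (2014); arXiv:1211.4806.

\bibitem[KP00]{KP00} A. Kumjian and D. Pask, \emph{Higher rank graph C*-algebras}, New York J. Math. \textbf{6} (2000), 1--20.

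\bibitem[Li20]{Li20} H. Li, \emph{Remarks on the $K$-theory of C*-algebras of products of odometers}, arXiv:2003.09570.

\bibitem[LY19]{LY19} H. Li and D. Yang, \emph{Boundary quotient C*-algebras of products of odometers}, Canad. J. Math. \textbf{71} (2019); arXiv:1702.05814.

\bibitem[LY21]{LY21} H. Li and D. Yang, \emph{Self-similar $k$-graph C*-algebras}, Int. Math. Res. Not. IMRN (2021); arXiv:1712.08194.

\bibitem[Li12]{Li12} X. Li, \emph{Semigroup C*-algebras and amenability of semigroups}, J. Funct. Anal. \textbf{262} (2012), 4302--4340.

\bibitem[R{\o}r02]{Ror02} M. R{\o}rdam, \emph{Classification of nuclear, simple C*-algebras}, Encyclopaedia Math. Sci. \textbf{126}, Springer, Berlin, 2002, 1--145.

\bibitem[R{\o}r21]{Ror21} M. R{\o}rdam, \emph{Irreducible inclusions of simple C*-algebras}, arXiv:2105.11899.

\bibitem[RS87]{RS87} J. Rosenberg and C. Schochet, \emph{The K\"unneth theorem and the universal coefficient theorem for Kasparov's generalized $K$-functor}, Duke Math. J. \textbf{55} (1987), 431--474.

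\bibitem[Tak75]{Tak75} H. Takai, \emph{On a duality for crossed products of C*-algebras}, J. Funct. Anal. \textbf{19} (1975), 25--39.

\bibitem[Yam09]{Yam09} S. Yamashita, \emph{Cuntz's $ax+b$-semigroup C*-algebra over $\bN$ and product system C*-algebras}, J. Ramanujan Math. Soc. \textbf{24} (2009), 299--322.

\end{thebibliography}

\end{document}
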